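\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\sP}{\mathsf P}
\newcommand{\sG}{\mathsf G}
\newcommand{\sA}{\mathsf A}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bh}{\mathbf h}
\newcommand{\ii}{\mathrm i}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{notation}{Notations}
\numberwithin{equation}{section}

\begin{document}
\title{Asymptotic expansion of the hard-to-soft edge transition\\ for random matrices with independent entries}
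\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish a complete asymptotic expansion for the law of the least singular value of an $(n+\nu)\times n$ matrix with i.i.d.\ entries, uniformly through the hard-to-soft edge transition $0\le\nu\le n^{1-\delta}$. The entries need only have finite moments and may be discrete. For complex matrices and $\nu\to\infty$, this gives an expansion around the Tracy--Widom law to all orders in $\nu^{-1/3}$. Its limit as $\nu/n\to0$ is the expansion of Bornemann and of Yao and Zhang.
\end{abstract}

\section{Introduction and statement of results}

The least singular value of a large random matrix changes its behavior as the matrix is stretched from a square to a rectangle. This change, the hard-to-soft edge transition, is the subject of this paper. Let $\F=\mathbb R$ if $\beta=1$ and $\F=\mathbb C$ if $\beta=2$, and let $\xi$ be an $\F$-valued random variable with
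\begin{equation}\label{ass}
\E\xi=0,\qquad \E|\xi|^2=1,\qquad \E|\xi|^k<\infty\ \text{ for all }k,\qquad \E\xi^2=0\ \text{ if }\beta=2 .
\end{equation}
We assume neither a density nor any symmetry. Let $\Xi$ be an $N\times n$ matrix, $N=n+\nu$, whose entries are independent copies of $\xi$, and let $\sigma_{\min}$ be its least singular value.

If $\xi$ is complex Gaussian and $\nu$ is fixed, then $\Prob(4n\sigma_{\min}^2>s)$ converges to $E_2^{\rm hard}(s;\nu)$, the Fredholm determinant of the Bessel kernel on $(0,s)$. Borodin and Forrester \cite{BF} showed that this function turns into the Tracy--Widom distribution $F$ as $\nu\to\infty$. Motivated by longest increasing subsequences, Bornemann \cite{B} refined their limit to
\begin{equation}\label{YZ}
E_2^{\rm hard}\big(\nu^2(1-h_\nu t)^2;\nu\big)=F(t)+\sum_{j=1}^mF_j(t)h_\nu^j+O(h_\nu^{m+1}),\qquad h_\nu=2^{-1/3}\nu^{-2/3},
\end{equation}
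for $m\le100$, with $F_1=\frac3{10}t^2F'-\frac15F''$. Yao and Zhang \cite{YZ} proved \eqref{YZ} for every $m$ by a Riemann--Hilbert analysis.

Formula \eqref{YZ} describes an iterated limit of an exactly solvable model. One would like to know whether a non-Gaussian matrix of finite size, with $1\ll\nu\ll n$, obeys an expansion of this kind. Earlier work on non-Gaussian matrices concerns the two ends of the transition. At the hard edge, Tao and Vu \cite{TV} proved universality, and Wang \cite{W} obtained the rate $n^{-1/2+\eps}$ for $\nu=n^{o(1)}$. Edelman, Guionnet and P\'ech\'e \cite{EGP} found the $1/n$ correction for fixed $\nu$ and complex entries with a Gaussian component. For square sign matrices, a fourth cumulant correction also enters Gong's proof of the Spielman--Teng conjecture \cite{G}. At the soft edge $\nu\asymp n$, the Tracy--Widom limit is due to Feldheim and Sodin \cite{FS}; see \cite{SX,B2} for rates and Gaussian expansions for the largest eigenvalue. Between the two ends, the limit law for Gaussian entries was recently obtained by Li, Valk\'o and Xu \cite{LVX}.

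We answer the question to all orders. Put
\begin{equation}\label{par}
\gamma=\frac Nn,\qquad a=1-\gamma^{-1/2},\qquad h=\frac{(nN)^{-1/6}}{2(\sqrt N-\sqrt n)^{2/3}},\qquad \kappa=\E|\xi|^4-1-\frac2\beta .
\end{equation}
Here $\kappa$ is the fourth cumulant of $\xi$. When $\nu=o(n)$ we have $a\sim\nu/(2n)$ and $h\sim h_\nu$.

\begin{theorem}\label{th1}
Let $\beta=2$. There are smooth functions $G_j(t,a)$ on $\mathbb R\times[0,\frac12]$, each depending on $\xi$ through finitely many moments, such that for any $m\in\mathbb N$ and $\delta>0$,
\begin{equation}\label{main}
\Prob\Big(\sigma_{\min}>(\sqrt N-\sqrt n)(1-ht)\Big)=F(t)+\sum_{j=1}^mG_j(t,a)h^{j/2}+O\big(h^{(m+1)/2}\big),\qquad\nu\to\infty,
\end{equation}
uniformly for $\nu\le n^{1-\delta}$ and $t$ in compact sets. Moreover,
\[
G_1(t,a)=-\kappa a\sqrt{\frac2{1-a}}\,F'(t),\qquad G_{2j}(t,0)=F_j(t),\qquad G_{2j+1}(t,0)=0 .
\]
\end{theorem}

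Thus every coefficient in \eqref{YZ} is universal. The first term in \eqref{main} equals $-\kappa F'(t)/(2h\sqrt{nN})$, so the distance to $F$ is of exact order $\nu^{-2/3}+|\kappa|\nu^{2/3}/n$. If $\kappa\ne0$, the leading correction changes at $\nu\approx n^{3/4}$ from the universal term $F_1h$ to a shift. Replacing $1-ht$ by $1-ht-\kappa/(2\sqrt{nN})$ restores the rate $\nu^{-2/3}$ in the whole range.

Theorem \ref{th1} rests on a result which covers real matrices and bounded $\nu$ as well. Put
\[
X=\Xi/\sqrt n,\qquad \sP(\lambda)=\Prob(X^*X>\lambda),\qquad \varrho=(\nu+1)/n,
\]
and let $\sP_G$ be the function $\sP$ for Gaussian $\xi$ with the same $\beta$. The least singular value of $X$ is of order $\varrho$.

\begin{theorem}\label{th2}
Let $\beta\in\{1,2\}$. There are differential operators $\mathcal L_k=\sum_{l=1}^kq_{k,l}\,(\lambda\pa_\lambda)^l$, whose coefficients $q_{k,l}$ are rational polynomials in $\lambda$, $\gamma^{\pm1}$ and the moments of $\xi$, such that for any $m\in\mathbb N$ and $\delta,\eps,C_0>0$,
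\begin{equation}\label{main2}
\sP(\lambda)=\sP_G(\lambda)+\sum_{k=1}^mn^{-k}\mathcal L_k\sP_G(\lambda)+O\big(n^\eps\varrho^{m+1}\big),
\end{equation}
uniformly for
\begin{equation}\label{range}
0\le\nu\le n^{1-\delta},\qquad C_0^{-1}\varrho\le\sqrt\lambda\le C_0\varrho .
\end{equation}
The first operator is $\mathcal L_1=\kappa\,\dfrac{1+\gamma-\lambda}{2\gamma}\,\lambda\pa_\lambda$.
\end{theorem}

For large $m$, the error in \eqref{main2} is smaller than any given power of $n$. So a discrete entry distribution leaves no lattice term at any order, in contrast with the classical Edgeworth expansion. For fixed $\nu$, the term $\mathcal L_1$ agrees with \cite{EGP}. For growing $\nu$ it gives the exact speed of universality.

\begin{corollary}\label{cor}
Let $\beta\in\{1,2\}$ and let $F^{(\beta)}$ be the corresponding Tracy--Widom distribution. If $\nu\to\infty$ with $\nu\le n^{1-\delta}$, then for $\lambda=(\sqrt\gamma-1)^2(1-ht)^2$, locally uniformly in $t$,
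\[
\sP(\lambda)-\sP_G(\lambda)=-\frac{\kappa\,(F^{(\beta)})'(t)+o(1)}{2h\sqrt{nN}} .
\]
\end{corollary}

We do not treat $\nu\asymp n$. The real analogue of Theorem \ref{th1} would follow from Theorem \ref{th2} and a real analogue of Appendix \ref{appB}, which we do not prove.

The proof has two ingredients. Section \ref{sec2} shows that the indicator of the event $X^*X>\lambda$ satisfies three first order differential equations. These play the role that Virasoro constraints play for invariant ensembles \cite{AvM}. To use them for discrete entries, we prove in Section \ref{sec3} that $\sP$ depends smoothly on any fixed set of entries, up to an error $n^{-M}$ and with bounds that do not deteriorate as $\nu$ grows. This step borrows the decoupling of quadratic forms from G\"otze \cite{Go}, and arithmetic ideas from Rudelson and Vershynin \cite{RV,V} and from Tao and Vu \cite{TV0}. In Section \ref{sec4} we combine the two ingredients with the cumulant expansion \cite{KKP} to obtain a closed equation for $\sP$ along the Ornstein--Uhlenbeck flow, which proves Theorem \ref{th2}. The other results are derived in Section \ref{sec5}. The appendices contain the resolvent estimates and the Gaussian expansion.

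\begin{notation}
The following conventions and standard facts are used throughout.
\begin{itemize}
\item We write $E=\sqrt\lambda$ and always assume \eqref{range}. Rows are indexed by $i,j$, columns by $\mu,\alpha$, and entries by $e,f$. The Wirtinger derivatives in the entry $x_e$ of $X$ are $\pa_e,\pb_e$. For $\beta=1$ both denote the real derivative, and $\bar x_e=x_e$.
\item An event is \emph{overwhelming} if it fails with probability $O(n^{-M})$ for every $M$. We write $A\prec B$ if $|A|\le n^\eps B$ is overwhelming for every $\eps>0$. If $\sqrt n\,y$ has independent centered coordinates with bounded moments, then (see \cite{BEKYY})
\begin{equation}\label{LD}
u^*y\prec n^{-1/2}\|u\|,\qquad y^*Ay-\E y^*Ay\prec n^{-1}\|A\|_{\rm HS}.
\end{equation}
\item On a ball of radius at least $\eta$, the Landau--Kolmogorov inequality gives, for $j<k$,
\begin{equation}\label{LK}
\sup|\nabla^jf|\le C\big(\eta^{-j}\sup|f|+\eta^{k-j}\sup|\nabla^kf|\big).
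\end{equation}
\item The cumulant expansion reads $\E[x_ef]=\E[\sA_ef]$, where
\begin{equation}\label{cum}
\sA_e=\sum_{p+q\ge1}\frac{\kappa_{p+1,q}}{p!\,q!}\,n^{-\frac{p+q+1}2}\pa_e^p\pb_e^q=n^{-1}\pb_e+O(n^{-3/2}).
\end{equation}
Here $\kappa_{p,q}$ is the joint cumulant of $p$ copies of $\xi$ and $q$ copies of $\bar\xi$; for $\beta=1$ only $q=0$ is kept. The formula is exact for polynomials $f$. For smooth $f$ it is truncated, with the usual Taylor remainder.
\end{itemize}
\end{notation}

\section{Differential identities for the gap event}\label{sec2}

Let $\chi_\lambda(X)$ be the indicator of $X^*X>\lambda$.

\begin{lemma}\label{ward}
In the sense of distributions, for all $i\neq j$ in \eqref{rot} and all $i,\mu$ in \eqref{boost},
\begin{align}
\sum_\alpha\big(x_{i\alpha}\pa_{j\alpha}-\bar x_{j\alpha}\pb_{i\alpha}\big)\chi_\lambda&=0,\label{rot}\\
\sum_{j,\alpha}x_{i\alpha}x_{j\mu}\pa_{j\alpha}\chi_\lambda&=\lambda\,\pb_{i\mu}\chi_\lambda,\label{boost}\\
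\sum_ex_e\pa_e\chi_\lambda&=-\tfrac2\beta\,\lambda\pa_\lambda\chi_\lambda .\label{scale}
\end{align}
The complex conjugates of these identities hold too, as does \eqref{rot} with rows and columns exchanged.
\end{lemma}

\begin{proof}
The least singular value $s$ of $X$ is Lipschitz, and it is simple and positive almost everywhere. If $Xv=su$ and $X^*u=sv$ with unit vectors $u,v$, then $\pa_{j\alpha}s=\beta^{-1}\bar u_jv_\alpha$. Hence, for smooth $f$, the function $f(s)$ satisfies \eqref{rot}, and
\[
\sum_ex_e\pa_ef(s)=\beta^{-1}sf'(s),\qquad
\Big(\sum_{j,\alpha}x_{i\alpha}x_{j\mu}\pa_{j\alpha}-\lambda\pb_{i\mu}\Big)f(s)=\beta^{-1}(s^2-\lambda)f'(s)\,u_i\bar v_\mu .
\]
Let $f$ rise from $0$ to $1$ on $[E,E+1/k]$, with $0\le f'\le2k$, and let $k\to\infty$. Then $(s^2-\lambda)f'(s)$ is bounded and tends to $0$ pointwise, and the identities follow.
\end{proof}

Identity \eqref{boost} expresses the invariance of the gap event under matrix M\"obius maps. It is special to the sharp indicator, which is why we do not smooth $\chi_\lambda$.

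\section{Asymptotic analysis of the conditional gap probability}\label{sec3}

Let $\mathcal E$ be a set of entries and $\mathcal C$ a set of columns, both of bounded size. Let $x\in\F^{\mathcal E}$ and $r\in\mathbb R^{\mathcal C}$ satisfy
\begin{equation}\label{box}
\|x\|_\infty\le n^{-1/4},\qquad \|r\|_\infty\le n^{-3}.
\end{equation}
Define $X(x,r)$ by placing $x$ in the entries $\mathcal E$ of $X$ and then multiplying each column $\mu\in\mathcal C$ by $e^{r_\mu}$. Put $b_\mu(r)=E(1-e^{-2r_\mu})$.

\begin{proposition}\label{smooth}
For any $M\in\mathbb N$ and $\eps_0>0$ there is a polynomial $q$, of degree at most $5M$ and with coefficients $O(n^{\eps_0})$, such that
\[
\E\,\chi_\lambda(X(x,r))=q\big(x,\bar x,b(r)\big)+O(n^{-M})
\]
uniformly in \eqref{box}. The constants depend on $\xi$ only through bounds on its moments.
\end{proposition}

For the proof we may assume $\delta\le\frac12$, and we fix
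\[
\eps=\min\Big(\frac\delta{200},\frac{\eps_0}{61M}\Big),\qquad K=\lceil3M/\eps\rceil,\qquad U=n^{5\eps},\qquad\eta=n^{-1-\eps}.
\]
Constants may depend on all these parameters, but exponents are as displayed.

\subsection{First step: removing $K$ columns}

Let $\Lambda$ be the set of row and column indices occurring in $\mathcal E$ or $\mathcal C$. Choose $K$ columns outside $\Lambda$, forming a matrix $W$, and write $X=(Y,W)$ and $X(x,r)=(Y',W)$. Let $s_k,u_k,v_k$ be the singular values and the left and right singular vectors of $Y$, and let
\[
H=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad G=(H-E)^{-1}.
\]
The upper left block of $G$ is $\sG=E(YY^*-\lambda)^{-1}$. Its eigenvalues $g_k$ are the numbers $E/(s_k^2-\lambda)$, together with $-1/E$ on $\ker Y^*$. For a row or column index $p$, let $\ell^p\in\F^N$ be the upper part of the $p$-th column of $G$. Primes denote the same objects for $Y'$. Taking a Schur complement,
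\begin{equation}\label{schur}
\chi_\lambda(X(x,r))=1\iff s_{\min}(Y')>E\ \text{ and }\ Q':=W^*\sG'W<-E .
\end{equation}

We call $Y$ \emph{regular} if its entries in $\mathcal E$ have modulus at most $n^{-1/4}$ and every $Y'$ arising from \eqref{box}, including $Y$ itself, has the following properties.
\begin{itemize}
\item[(R1)] $\|Y'\|\le C$. If $I$ is the first or the second half of the rows, then $\|u_I\|\ge c\|u\|-C\|Y'^*u\|$ for all $u\in\F^N$.
\item[(R2)] $(|H'-z|^{-1})_{pp}\le n^{\eps/10}$ for all $p$, whenever $|z|\ge E/2$ and $\Im z\ge1/n$.
\item[(R3)] For $n^\eps\varrho\le s\le1$, at least $cns$ singular values of $Y'$ are at most $s$.
\end{itemize}
By Lemma \ref{reg}, regularity is overwhelming. Taking $z=s_k'+\ii/n$ in (R2) gives
\begin{equation}\label{deloc}
\|u_k'\|_\infty+\|v_k'\|_\infty\le Cn^{-1/2+\eps/20}\qquad\text{if }s_k'\ge E/2 .
\end{equation}
Along a segment in $(x,r)$, first order perturbation theory therefore shows that $s_{\min}(Y')$ moves by $O(n^{-5/4+\eps/10})=o(\eta)$ while it is at least $E/2$.

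We call $Y$ \emph{good} if it is regular and $s_{\min}(Y)\ge E+\eta$. In that case $s_{\min}(Y')\ge E+\eta/2$. By (R2) at $z=E+\ii/n$, both $Y$ and $Y'$ then satisfy
\begin{equation}\label{Gb}
|G_{pq}|\le Cn^{2\eps},\qquad\|\ell^p\|\le Cn^{1/2+2\eps}\qquad\text{for all }p,q .
\end{equation}
Conjugating $H'-E$ by $e^{-r}$ shows that $\sG'$ is the upper left block of $(H-E+B)^{-1}$. Here $B$ is the Hermitian matrix supported on $\Lambda\times\Lambda$ with entries $x_e-Y_e$ for $e\in\mathcal E$ and diagonal entries $b_\mu(r)$ for $\mu\in\mathcal C$. With $\ell=(\ell^p)_{p\in\Lambda}$, the resolvent identity gives
\begin{equation}\label{wood}
\sG'=\sG-\ell\,\Sigma\,\ell^*,\qquad\Sigma=(1+BG_{\Lambda\Lambda})^{-1}B .
\end{equation}

\begin{lemma}\label{bad}
If $Y$ is regular but not good, then $\E_W\chi_\lambda(X(x,r))=O(n^{-M})$.
\end{lemma}

\begin{proof}
By \eqref{schur} we may assume that $s=s_{\min}(Y')$ lies in $(E,E+2\eta]$. Let $u$ be its left singular vector, and let $\Pi$ project onto $\ker Y'^*$, which has dimension $\nu+K$. If $Q'<-E$, every column $w$ of $W$ satisfies $w^*\sG'w<0$, and hence
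\[
|u^*w|^2\le\lambda^{-1}(s^2-\lambda)\|\Pi w\|^2\le Cn^{-\eps}(\nu+1)^{-1}\|\Pi w\|^2 .
\]
By \eqref{LD}, $n\|\Pi w\|^2\prec\nu+1$. Outside an event of negligible probability we therefore need $\sqrt n\,|u^*w|\le n^{-\eps/3}$ for all $K$ columns. By \eqref{deloc} and the Berry--Esseen theorem, this has probability $O(n^{-\eps K/3})$.
\end{proof}

\subsection{Second step: the cut-off frequency}

For good $Y$, put $T(\theta)=\sum_k\min(1,\theta^2g_k^2/n^2)$ and define $L=L(Y)>0$ by $T(L)=n^\eps$.

\begin{lemma}\label{cut}
For good $Y$ we have $L\le n^{4\eps}\sqrt{\nu+1}$. Moreover, for all $p$ and $|\theta|\le4L$,
\begin{equation}\label{hb}
(\ell^p)^*\big(1+\theta^2\sG^2/n^2\big)^{-1}\ell^p\le U^2n\,(1+|\theta|)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
By (R3), at least $cn^{2\eps}(\nu+1)$ of the $s_k$ are at most $n^{2\eps}\varrho$. For these, $g_k/n\ge cn^{-4\eps}/(\nu+1)$. So $T(n^{4\eps}\sqrt{\nu+1})\ge cn^{2\eps}$, which bounds $L$.

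For $|\theta|\le1$, \eqref{hb} follows from \eqref{Gb}. In general we expand $\ell^p$ in eigenvectors of $\sG$. Its coefficient along $u_k$ has modulus $g_k|u_k(p)|$ if $p$ is a row, and $(s_k/E)g_k|v_k(p)|$ if $p$ is a column. By \eqref{deloc}, the terms with $s_k\le2E$ contribute at most $Cn^{1+\eps/10}\theta^{-2}T(\theta)\le Cn^{1+2\eps}\theta^{-2}$. By (R2), the rest of $\ell^p$ has squared norm at most
\[
C\big((H^2+E^2)^{-1}\big)_{pp}\le Cn^{\eps/10}E^{-1}\le Cn^{1+9\eps}\theta^{-2},
\]
where we used the bound on $L$.
\end{proof}

\subsection{High frequencies}

For $\omega\in\F$, let $\varphi(\omega)=\E e^{\ii\Re(\bar\xi\omega)}$. For a vector $w$, let $\|w\|_\xi^2=\sum_j(1-|\varphi(w_j)|^2)$. Since $1-|\varphi(\omega)|^2=2\E\sin^2(\frac12\Re((\bar\xi-\bar\xi')\omega))$, with $\xi'$ an independent copy, $\|\cdot\|_\xi$ is even and subadditive. By \eqref{ass} there is $c_1>0$ such that
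\begin{equation}\label{xin}
\|w\|_\xi\ge\tfrac12\|w\|\quad\text{if }\|w\|_\infty\le c_1,\qquad\quad \prod_j|\varphi(w_j)|\le e^{-\|w\|_\xi^2/2}\quad\text{for all }w .
\end{equation}
We call $w$ \emph{resonant} if $\|w\|_\infty\ge c_1$ and $\|w\|_\xi\le\log n$. Every non-resonant $w$ satisfies
\begin{equation}\label{nonres}
\|w\|_\xi\ge\min(\tfrac12\|w\|,\log n).
\end{equation}

\begin{lemma}\label{arith}
Fix $A>0$, a half $J$ of the rows, $(x,r)$ as in \eqref{box}, and $y\in\F^N$ with $\|y\|\le n$. With probability at least $1-n^{-\delta n/30}$, the following holds. Suppose that $\|Y'\|\le C$, that
\begin{equation}\label{eqs}
Y'\bv=E\bu+y,\qquad Y'^*\bu=E\bv,
\end{equation}
and that
\begin{equation}\label{spread}
1\le\|\bu\|,\|\bv\|\le n^2,\quad\|\bu_J\|\ge c\|\bu\|,\quad\|\bu\|_\infty\le n^{-\delta/5}\|\bu_J\|,\quad\|\bv\|_\infty\le n^{-\delta/5}\|\bv\| .
\end{equation}
Then $t\bu_J$ is not resonant for any $t\in\F$ with $|t|\le n^A$.
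\end{lemma}

\begin{proof}
Suppose the conclusion fails. Choose $t$ of least modulus such that $t\bu_J$ or $\overline{t\bv}$ is resonant, and put $(u,v)=t(\bu,\bv)$. Then $\|u_J\|\ge c\|u\|$, and:
\begin{itemize}
\item[(a)] $\omega u_J$ and $\omega\bar v$ satisfy \eqref{nonres} for all $|\omega|<1$;
\item[(b)] one of $u_J,\bar v$ has $\|\cdot\|_\xi\le\log n$ and Euclidean norm at least $c_1n^{\delta/5}$.
\end{itemize}
Fix dyadic numbers $D,D'\le n^{A+3}$. Let $\mathcal W$ be the deterministic set of triples $(t,u,v)$ with these properties, with $|t|\le n^A$, $D/2\le1+\|u\|\le D$ and $D'/2\le1+\|v\|\le D'$.

\emph{A net for $\mathcal W$.} A ball of radius $R\ge1$ in $\F^k$ is covered by $(CR)^{\beta k}$ unit balls, and also by $(C+CR/\sqrt k)^{\beta k}$ cubes of side $c_1/2$. By subadditivity and \eqref{xin}, the vectors with $\|\cdot\|_\xi\le\log n$ in one such cube are within $4\log n$ of each other. We use cubes for the vector in (b), for which $k\ge n/3$ and $R\ge c_1n^{\delta/5}$, and unit balls for the other coordinates. This gives a subset of $\mathcal W$, of cardinality at most
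\begin{equation}\label{net}
C^nn^{-\delta n/15}(DD')^{\beta N},
\end{equation}
which approximates $(u,v)$ within $C\log n$ and $t$ within $1/n$. By \eqref{eqs}, some point of this net satisfies
\begin{equation}\label{approx}
\|Y'v-Eu-ty\|+\|Y'^*u-Ev\|\le C\log n .
\end{equation}

\emph{The probability of \eqref{approx} at one point.} Fix a small $\varsigma>0$. Let $J_0$ contain each element of $J\setminus\Lambda$ independently with probability $\varsigma$. By (a), averaging over $J_0$ gives
\[
\E_{J_0}\int_{|\omega|\le1}e^{-\|\omega u_{J_0}\|_\xi^2/2}\ud\omega\le C\int_{|\omega|\le1}e^{-\varsigma\|\omega u_J\|_\xi^2/3}\ud\omega\le C_\varsigma D^{-\beta}.
\]
By Markov's inequality we can fix $J_0$, with $|J_0|\le4\varsigma n$, for which the integral is $O(D^{-\beta})$. In the same way we fix a set $I_0$ of at most $4\varsigma n$ columns outside $\Lambda$ for $\bar v$ and $D'$.

Condition on all entries of $Y$ except those in $(J_0\cup\Lambda)^c\times I_0$ and $J_0\times(I_0\cup\Lambda)^c$. The coordinates $(Y'v)_j$, $j\notin J_0\cup\Lambda$, and $(Y'^*u)_\mu$, $\mu\notin I_0\cup\Lambda$, are then independent. By Esseen's concentration inequality and \eqref{xin}, each of them lies in a given ball of radius $C_\varsigma n^{-1/2}\log n$ with probability at most $(C\log n)^\beta D'^{-\beta}$ or $(C\log n)^\beta D^{-\beta}$, respectively. Under \eqref{approx}, this must happen for at least $(1-6\varsigma)n$ coordinates of each kind. Summing over the sets of such coordinates, \eqref{approx} has probability at most
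\[
(C\log n)^{5n}(DD')^{-\beta(1-6\varsigma)n}.
\]
The product with \eqref{net} is at most $(C\log n)^{5n}n^{-\delta n/15}(DD')^{\beta(\nu+6\varsigma n)}$. Since $\nu=o(n)$, it remains to choose $\varsigma$ small in terms of $\delta$ and $A$, and to sum over $D$ and $D'$.
\end{proof}

Let $\mathcal H$ be the real vector space of Hermitian $K\times K$ matrices over $\F$, with the Hilbert--Schmidt norm $|\cdot|$, and let $d=\dim\mathcal H$.

\begin{lemma}\label{high}
For any $A,M'>0$, uniformly in $\Theta\in\mathcal H$ with $|\Theta|\le n^A$,
\[
\E_Y\Big[\mathbf 1\{Y\text{ good},\ L\le|\Theta|\}\,\big|\E_We^{\ii\Tr\Theta Q'}\big|\Big]=O(n^{-M'}).
\]
\end{lemma}

\begin{proof}
Let $Y$ be good and put $\Pi=\min(1,L^2\sG'^2/n^2)$. By \eqref{wood} and interlacing, $\Tr\Pi=n^\eps+O(1)$. Choose the half $I$ of the rows with $\sum_{j\in I}\Pi_{jj}\ge n^\eps/3$, and let $J$ be the other half.

Let $\theta\ge|\Theta|/\sqrt K$ be the largest norm of a column of $\Theta$. Let $\widetilde W$ be an independent copy of $W$. Let $y$ be the corresponding column of $\theta^{-1}(W-\widetilde W)\Theta$, with its $J$-coordinates set to zero. Define $\bu,\bv$ by \eqref{eqs}, so that $\bu=\sG'y$. Applying the Cauchy--Schwarz inequality in the rows $J$ of $W$, and then integrating over those rows, we get
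\begin{equation}\label{dec}
\big|\E_We^{\ii\Tr\Theta Q'}\big|^2\le\E_y\prod_{j\in J}\big|\varphi(2\theta\bu_j/\sqrt n)\big|\le\E_y\exp\big(-\tfrac12\|2\theta n^{-1/2}\bu_J\|_\xi^2\big).
\end{equation}

We check that \eqref{spread} is overwhelming in $y$. The coordinates of $y$ in $I$ are independent with variance $2/n$, so $\|y\|\le C$. By \eqref{LD} and \eqref{Gb}, $\|\bu\|_\infty,\|\bv\|_\infty\le U$, and
\begin{equation}\label{ulow}
\|\bu\|^2\ge n^2L^{-2}\,y^*\Pi y\ge cn^{1+\eps}L^{-2}\ge cn^{\delta-7\eps}.
\end{equation}
By \eqref{eqs}, $\|Y'^*\bu\|^2=\lambda\|\bu\|^2+E\,\bu^*y=o(\|\bu\|^2)$. So (R1) gives $\|\bu_J\|\ge c\|\bu\|$.

Next, let $\Pi_1$ project onto the $u_k'$ with $s_k'\le n^{-\delta/2}$. By (R1) and (R3), $\sum_{j\in I}(\Pi_1)_{jj}\ge cn^{1-\delta/2}$. Hence
\[
\|\bv\|^2=\sum_k\frac{s_k'^2}{(s_k'^2-\lambda)^2}|u_k'^*y|^2\ge n^\delta\,y^*\Pi_1y\ge cn^{\delta/2}.
\]
Finally $\|\bu\|,\|\bv\|\le2\|y\|/\eta\le n^2$. Since $\eps\le\delta/200$, this proves \eqref{spread}.

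For each of the two possible choices of $I$, the vector $y$ is independent of $Y$. By Lemma \ref{arith} and Fubini's theorem, we may therefore assume that $2\theta n^{-1/2}\bu_J$ is not resonant. When $L\le|\Theta|$, its Euclidean norm is at least $cn^{\eps/2}$ by \eqref{ulow}. Then \eqref{nonres} bounds the exponential in \eqref{dec} by $e^{-\frac12\log^2n}$.
\end{proof}

\subsection{Low frequencies}

We now regard $\Sigma$ in \eqref{wood} as a free Hermitian matrix, and put
\[
S(W)=\Tr\Theta W^*(\sG-\ell\Sigma\ell^*)W .
\]

\begin{lemma}\label{low}
Uniformly for good $Y$, $|\Theta|\le2L$ and $\|\Sigma\|\le n^{-11\eps}$, we have $\nabla_\Sigma^k\,\E_We^{\ii S}\prec U^{2k}$ for each $k$.
\end{lemma}

\begin{proof}
Diagonalize $\Theta=\sum_c\theta_cf_cf_c^*$, and put $\theta_c^+=1+|\theta_c|$ and $L^+=1+2L$. A \emph{form of type $c$} is the real or imaginary part of $(\ell^p)^*Wf_c$, where $p$ is any row or column index. By \eqref{Gb}, a form is $O(U)$ in every $L^q$ norm, and its derivative in any entry of $W$ is $O(U)$.

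For $\zeta\ge1$, give a form of type $c$ the size $w_c(\zeta)=U\min\big(1,\zeta/\sqrt{\theta_c^+}\big)$. Let $m_k(\zeta)$ be the maximum of
\[
\big|\E_W[z_1\cdots z_je^{\ii S}]\big|\Big/\prod_{i=1}^jw_{c_i}(\zeta)
\]
over $j\le k$ and over forms $z_i$ of types $c_i$. We claim that $m_k(1)\prec1$ for all $k$. This proves the lemma, since each derivative in $\Sigma$ brings down a bounded combination of products $\theta_czz'$ with $z,z'$ of type $c$.

Clearly $m_k(\zeta)=O(1)$ for $\zeta\ge\sqrt{L^+}$. So it suffices to show, for $1\le\zeta\le\sqrt{L^+}$, that $m_k(n^\eps\zeta)\prec1$ for all $k$ implies $m_k(\zeta)\prec1$ for all $k$; the claim then follows in at most $1/\eps$ steps. Write $m_k=m_k(\zeta)$ and $w_c=w_c(\zeta)$. The hypothesis gives $m_k\prec n^{\eps k}$.

A product in which every form has $\theta_{c_i}^+\le\zeta^2$ contributes $O(1)$ to $m_k$. Otherwise let $z_1$ have type $c$ with $\theta_c^+>\zeta^2$, so that $w_c=U\zeta/\sqrt{\theta^+_c}$. Regard $\F^{N\times K}$ as a real Euclidean space with scalar product $(\cdot,\cdot)$, and complexify it. Write $z_1=(V,W)$, and let $\mathcal G$ be the symmetric map $W\mapsto\sG W\Theta$. Put
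\[
\bh=\Big(1-\frac{2\ii}{\beta n}\mathcal G\Big)^{-1}V .
\]
The subspace $\{uf_c^*\}$ is invariant under $\mathcal G$, so $\bh$ lies in its complexification. By \eqref{hb}, $\|\bh\|\le U\sqrt n/\theta_c^+$, and thus $\|\bh\|_1\le CUn/\theta_c^+$.

Apply the cumulant expansion to $\E_W[(\bh,W)Ze^{\ii S}]$, where $Z=z_2\cdots z_j$. Since $\nabla S=2\mathcal GW-2\ell\Sigma\ell^*W\Theta$, the choice of $\bh$ gives
\[
\E_W[z_1Ze^{\ii S}]=\frac1{\beta n}\E_W[(\pa_{\bh}Z)e^{\ii S}]-\frac{2\ii}{\beta n}\E_W\big[(\bh,\ell\Sigma\ell^*W\Theta)Ze^{\ii S}\big]+\text{higher cumulant terms}.
\]
We estimate the three parts.
\begin{itemize}
\item The first part removes $z_1$ and one other form of type $c$, with a coefficient at most $U^2/\theta_c^+\le w_c^2$.
\item The second part replaces $z_1$ by forms of type $c$, with coefficients $O(U^2\|\Sigma\|)=O(n^{-\eps})$.
\item A higher term has $l+1\ge2$ derivatives in one entry of $W$. Summed over the entries, its coefficient is $O(\|\bh\|_1n^{-1-l/2})=O(w_c\zeta^{-2}n^{-l/2})$. A derivative of $S$ is a bounded combination of terms $\theta_{c'}z$ with $z$ of type $c'$, and $|\theta_{c'}|w_{c'}\le U\zeta\sqrt{L^+}$. A derivative of a form replaces the size $w_{c'}$ by $O(U)=O(w_{c'}\sqrt{L^+})$. So the term has at most $k+l$ forms, and its size relative to $z_1Z$ is at most a constant times
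\[
\zeta^{-2}n^{-l/2}\big(U\zeta\sqrt{L^+}\big)^{l+1}\le\big(U^2L^+/\sqrt n\big)^l\le n^{-2\eps l}.
\]
\end{itemize}
Since $UL^+\le n^{1/2-\delta/4}$, the Taylor remainder is negligible if we stop at a large fixed order $R=R(k)$. Absorbing the second part into the left side, and setting $m_{-1}=m_0\le1$, we obtain
\[
m_k\le C\Big(1+m_{k-2}+\sum_{l=1}^Rn^{-2\eps l}m_{k+l}\Big).
\]
By induction on $k$, the term $m_{k-2}$ can be dropped. We then substitute the resulting inequality into itself $k$ times. This leaves a constant and finitely many terms $n^{-2\eps l}m_{k+l}$ with $l\ge k$, and these are $\prec n^{\eps(k-l)}\le1$.
\end{proof}

\subsection{Final step: proof of Proposition \ref{smooth}}

Put $A=3d+M$. Choose smooth functions $\Psi^\pm:\mathcal H\to[0,1]$, supported in $|Q|\le2n^2$, such that
\[
\Psi^-\le\mathbf 1\{Q<-E\}\le\Psi^+\ \text{ on }|Q|\le n^2,\qquad\|\Psi^+-\Psi^-\|_{L^1}\le Cn^{2d-A},\qquad|\nabla^k\Psi^\pm|\le C_kn^{Ak}.
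\]
For good $Y$, the bound $|Q'|\le n^2$ is overwhelming in $W$. Fix a smooth even function on $\mathcal H$ which equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Define $\Psi^\pm_L$ by multiplying the Fourier transform of $\Psi^\pm$ by this function of $\Theta/L$. Then $|\Psi_L^\pm|\le C$ and
\[
|\Psi_L^+-\Psi_L^-|\le CL^dn^{2d-A}\le Cn^{-M}.
\]
The Fourier transform of $\Psi^\pm$ is $O(n^{2d})$, and its integral over $|\Theta|>n^{A+1}$ is negligible. By Fourier inversion and Lemma \ref{high}, replacing $\Psi^\pm(Q')$ by $\Psi_L^\pm(Q')$ on good $Y$ changes the expectation by $O(n^{-M})$. Together with \eqref{schur}, \eqref{wood} and Lemma \ref{bad}, this gives
\[
\E\chi_\lambda(X(x,r))=\E_Y\big[\mathbf 1\{Y\text{ good}\}\,\Phi(\Sigma)\big]+O(n^{-M}),\qquad
\Phi(\Sigma)=\E_W\Psi_L^+\big(W^*(\sG-\ell\Sigma\ell^*)W\big).
\]

On the ball $\|\Sigma\|\le n^{-11\eps}$ we have $|\Phi|\le C$, and Lemma \ref{low} gives $|\nabla^k\Phi|\le C_kn^{3d+1}U^{2k}$. The loss $n^{3d+1}$ does not depend on $k$. So \eqref{LK}, with step $n^{-12\eps}$ and $k$ large, yields $|\nabla^j\Phi|\le C_jn^{12\eps j}$ for every $j$. By \eqref{Gb} and \eqref{wood}, the same bounds hold for $\Phi$ as a function of $(x,b)$ with $\|x\|_\infty,\|b\|_\infty\le n^{-1/4}$. Its Taylor polynomial of degree $5M$ at the origin has coefficients $O(n^{60M\eps})$ and error $O(n^{-M})$. Averaging this polynomial over good $Y$ gives $q$. \qed

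\section{Proof of Theorem \ref{th2}}\label{sec4}

Let $\xi_\tau=e^{-\tau}\xi+\sqrt{1-e^{-2\tau}}\,g$, where $g$ is an independent standard Gaussian in $\F$. These variables satisfy \eqref{ass} uniformly in $\tau\in[0,\infty]$. Let $\sP_\tau$ be the corresponding function $\sP$. We fix $m$ and take
\[
\tau\ge\tau_0:=n^{-2m-10}.
\]
Then $X$ has a smooth density $\rho$. For a differential operator $\mathcal D$ with polynomial coefficients, with transpose $\mathcal D^\dagger$, we put
\[
\br{\mathcal D}=\int\chi_\lambda\,\mathcal D^\dagger\rho,\qquad\vartheta=n^{-1}\lambda\pa_\lambda .
\]
Thus $\br{\mathcal D}$ is the expectation of $\mathcal D\chi_\lambda$, and $\br1=\sP_\tau$. A \emph{monomial} is a fixed product of derivatives $\pa_e,\pb_e$.

\subsection{A priori bounds}

\begin{lemma}\label{apriori}
For each monomial $P$ and $k\ge0$, we have $\vartheta^k\br P\prec\varrho^k$. If $\mathcal D$ is a monomial multiplied by a fixed product of entries and their conjugates, then
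\[
\br{x_e\mathcal D}=\br{\sA_e\mathcal D}
\]
in the following sense: if \eqref{cum} is truncated before the terms of order $n^{-R/2}$, the error and all its $\vartheta$-derivatives are $\prec n^{-R/2}$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ contain the entries involved. Fix columns $\mu_1,\dots,\mu_k$, not necessarily distinct, and let $\mathcal C$ be the set they form. Consider
\[
f(r)=\int\chi_\lambda(Xe^r)\,\mathcal D^\dagger\rho ,
\]
where $Xe^r$ is $X$ with the columns in $\mathcal C$ rescaled. Each entry has a Gaussian component of variance at least $\tau_0/n$. So $\mathcal D^\dagger\rho/\rho$ is $O(n^C)$ in $L^2(\rho)$, and after a change of variables the derivatives of $f$ up to order $k+1$ are also $O(n^C)$. The exponent $C$ depends only on $m$, $k$ and $\mathcal D$.

By Proposition \ref{smooth} and the Cauchy--Schwarz inequality,
\[
f(r)=\E\big[\mathcal Dq(x,\bar x,b(r))\big]+O(n^{C-M})\qquad\text{for }\|r\|_\infty\le n^{-3},
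\]
because entries larger than $n^{-1/4}$ have negligible probability. As $M$ is arbitrary, \eqref{LK} allows us to apply $\pa_{r_{\mu_1}}\cdots\pa_{r_{\mu_k}}$ to this formula at $r=0$. On the right side, each distinct column produces at least one factor $E\asymp\varrho$.

Now $\vartheta$ acts on $\chi_\lambda$ as $-\frac1{2n}\sum_\mu\pa_{r_\mu}$. The tuples with $j$ distinct columns contribute $O(n^{j-k}\varrho^j)=O(\varrho^k)$. Summing over the tuples, we find for any $M',\eps_0>0$ that
\[
\vartheta^k\br{\mathcal D}=\E[\mathcal Dq_k]+O(n^{-M'}).
\]
Here $q_k$ is a polynomial of bounded degree in the entries $\mathcal E$, with coefficients $O(n^{\eps_0}\varrho^k)$. The same $q_k$ serves for any finite family of operators $\mathcal D$. Both assertions follow, the second because \eqref{cum} is exact for polynomials.
\end{proof}

\subsection{Reduction of monomials}

A \emph{term} is an expression $c\,n^{-j/2}\vartheta^k\br P$, where $j,k\ge0$, $P$ is a monomial, and $c$ is a rational polynomial in $\lambda$, $\gamma^{\pm1}$ and the cumulants of $\xi_\tau$. Its \emph{weight} is $w=j/2+k$. By Lemma \ref{apriori}, the term and all its $\vartheta$-derivatives are $\prec\varrho^w$. The rule $\vartheta\lambda=\lambda\vartheta+\lambda/n$ preserves weight.

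An \emph{expansion} of a function is a series of terms, finitely many of each weight, such that truncating before weight $w$ leaves an error which is $\prec\varrho^w$ together with all its $\vartheta$-derivatives. We write $\approx$ for equality up to an expansion whose terms have positive weight and nonconstant monomials.

For a monomial $P$, let $P_e=[P,x_e]$ and $P_{e,f}=[P_e,x_f]$. These are the formal derivatives of $P$ with respect to the symbols $\pa_e,\pa_f$. A row or column index is \emph{fresh} if it occurs nowhere else in the expression at hand.

We apply a monomial to an identity of Lemma \ref{ward} and take the bracket. We then commute the factors $x_e$ to the left and replace them using Lemma \ref{apriori}. Brackets are invariant under relabeling rows and columns. So a sum over a row index consists of $N-O(1)$ equal summands with a fresh index and $O(1)$ others, and similarly for columns with $n$ in place of $N$. This procedure gives three relations.

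First, apply $\pb_{j\mu}P$, with $j$ fresh, to \eqref{rot}. The leading terms of $\sA_{i\alpha}\pa_{j\alpha}$ and $\bar\sA_{j\alpha}\pb_{i\alpha}$ cancel, and the remaining ones have coefficient $O(n^{-1/2})$ after summation over $\alpha$. The commutators give Wick's recursion
\begin{equation}\label{r1}
\br{\pb_{i\mu}P}\approx\sum_\alpha\br{\pb_{j\mu}\pa_{j\alpha}P_{i\alpha}} .
\end{equation}
Its conjugate and its column versions hold as well. Second, applying $P$ to \eqref{boost} gives, with $j$ and $\alpha$ fresh,
\begin{multline}\label{r2}
\gamma\br{\pb_{i\alpha}\pa_{j\alpha}\pb_{j\mu}P}\approx\lambda\br{\pb_{i\mu}P}-\sum_{j'}\br{\pb_{i\alpha}\pa_{j'\alpha}P_{j'\mu}}\\
-\gamma\sum_{\alpha'}\br{\pb_{j\mu}\pa_{j\alpha'}P_{i\alpha'}}-\sum_{j',\alpha'}\br{\pa_{j'\alpha'}P_{i\alpha',j'\mu}} .
\end{multline}
Third, applying $n^{-1}P$ to \eqref{scale} gives, with both indices of $e$ fresh,
\begin{equation}\label{r3}
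\gamma\br{\pa_e\pb_eP}\approx-\tfrac2\beta\,\vartheta\br P .
\end{equation}
All displayed sums have boundedly many nonzero summands.

\begin{lemma}\label{reduce}
For each nonconstant monomial $P$, the bracket $\br P$ has an expansion in terms $c\,n^{-j/2}\vartheta^k\sP_\tau$ with $k\ge1$, $j\equiv\deg P\pmod2$ and $j\ne1$.
\end{lemma}

\begin{proof}
Call an index \emph{paired} if it occurs in exactly two factors, one $\pa$ and one $\pb$. (For $\beta=1$ the last condition is void.) Applied to an unpaired row $i$, relation \eqref{r1} or its conjugate lowers the multiplicity of $i$ by two and creates a paired row, or else has an empty right side. It does not affect the multiplicities of the columns. Treating rows first and then columns, we reduce to monomials of the same degree in which every index is paired.

Regarded as a bipartite graph, such a monomial is a disjoint union of cycles. If it has a cycle of length at least four, \eqref{r2} replaces it by nonconstant monomials of lower degree. Otherwise \eqref{r3} applies. By induction on the degree, $\br P$ has an expansion in terms of positive weight. Repeating this for the nonconstant monomials that appear gives an expansion in which only $\br1$ remains. The constant monomial arises only from \eqref{r3}, so $k\ge1$.

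In \eqref{cum}, each further factor $n^{-1/2}$ comes with one further derivative. Coincidences of indices cost integer powers of $n$. This gives the parity of $j$.

Finally, a term with $j=1$ would have to use a third cumulant exactly once, in a summand whose summation indices are fresh. That step creates a monomial in which some index has multiplicity three. All other steps would have to be displayed terms of \eqref{r1}--\eqref{r3}, and these change each multiplicity by an even number. An index of odd multiplicity would then persist, and the constant monomial could not be reached.
\end{proof}

\subsection{Integration of the flow}

The density $\rho$ solves the Ornstein--Uhlenbeck equation. Hence
\begin{equation}\label{flow}
\pa_\tau\sP_\tau=-\beta\Re\sum_e\br{(x_e-n^{-1}\pb_e)\pa_e}=-\beta\gamma n^2\Re\br{(\sA_e-n^{-1}\pb_e)\pa_e},
\end{equation}
where the last expression is understood as in Lemma \ref{apriori}. A cumulant of order $l\ge3$ contributes $e^{-l\tau}n^{2-l/2}$ times the bracket of a monomial of degree $l$. By Lemma \ref{reduce}, we obtain an expansion
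\[
\pa_\tau\sP_\tau\sim\sum_{k\ge1}\mathcal A_k(\tau)\sP_\tau .
\]
Here $\mathcal A_k$ has weight $k$, involves only nonnegative integer powers of $1/n$, and has a factor $\vartheta$ on the right. Its coefficients are polynomials in $e^{-\tau}$ without constant term. For $l=3$ we have used $j\ge3$, which shows that these terms have weight at least $2$. The same is true for $l\ge5$.

To compute $\mathcal A_1$, let $\Delta=\br{\pa_e\pb_e}$ and let $\Gamma$ be the bracket of a four-cycle. The quartic part of \eqref{flow} is $-\frac16\kappa e^{-4\tau}\gamma\br{\pa_e^4}$ for $\beta=1$. For $\beta=2$ it is $-\kappa e^{-4\tau}\gamma\br{\pa_e^2\pb_e^2}$, plus monomials with unequal numbers of $\pa$ and $\pb$, which are $\approx0$ by \eqref{r1}. Two applications of \eqref{r1} turn these brackets into $6\Gamma$ and $2\Gamma$ respectively, up to terms which end up with weight at least $2$. By \eqref{r2} and \eqref{r3},
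\[
\gamma\Gamma\approx(\lambda-1-\gamma)\Delta,\qquad\gamma\Delta\approx-\tfrac2\beta\vartheta\sP_\tau .
\]
In both cases,
\[
\mathcal A_1(\tau)=-2\kappa e^{-4\tau}\gamma^{-1}(1+\gamma-\lambda)\vartheta .
\]

Define $\mathcal U_0=1$ and
\[
\mathcal U_k(\tau)=-\sum_{l=1}^k\int_0^\tau\mathcal U_{k-l}(\tau')\mathcal A_l(\tau')\ud\tau',\qquad k\ge1 .
\]
Each $\mathcal U_k$ has weight $k$ and is a polynomial in $e^{-\tau}$. By construction and Lemma \ref{apriori},
\[
\pa_\tau\sum_{k=0}^m\mathcal U_k(\tau)\sP_\tau\prec\varrho^{m+1}.
\]
We integrate this from $\tau_0$ to $\tau_1=\log^2n$.

At $\tau_0$ we have $\mathcal U_k=O(\tau_0)$ for $k\ge1$. Moreover, the matrices at times $0$ and $\tau_0$ differ in norm by at most $n\sqrt{\tau_0}$, overwhelmingly. Since $\lambda\pa_\lambda\sP_{\tau_0}\prec n$ and $E\ge c/n$, monotonicity in $\lambda$ gives
\[
\sP-\sP_{\tau_0}\prec n^3\sqrt{\tau_0}\le\varrho^{m+1}.
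\]
(We apply the estimates with a larger $C_0$ where needed.) The same coupling shows that $\sP_{\tau_1}-\sP_G$ is $O(n^{-M})$ for every $M$. By \eqref{LK} and Lemma \ref{apriori}, so are its $\vartheta$-derivatives.

This proves \eqref{main2} with $n^{-k}\mathcal L_k=\mathcal U_k(\infty)$. In particular, $n^{-1}\mathcal L_1=-\int_0^\infty\mathcal A_1\ud\tau$ has the stated form. \qed

\section{Proofs of Theorem \ref{th1} and Corollary \ref{cor}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{th1}]
The left side of \eqref{main} is $\sP(\lambda)$ with $\lambda=(\sqrt\gamma-1)^2(1-ht)^2$, which lies in the range \eqref{range}. From \eqref{par},
\[
\gamma=\frac1{(1-a)^2},\qquad\lambda=\frac{a^2(1-ht)^2}{(1-a)^2},\qquad\frac1n=\frac{a(2h)^{3/2}}{(1-a)^{3/2}},\qquad\vartheta=-\frac{a(2h)^{1/2}}{(1-a)^{3/2}}(1-ht)\pa_t .
\]
Hence $n^{-k}\mathcal L_k$ is a polynomial in $h^{1/2}$, $t$, $\pa_t$, $a$ and $(1-a)^{-1/2}$, and it is divisible by $a^kh^{k/2}$.

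We apply Theorem \ref{th2} at an order so large that the error is $O(n^{-m-1})=O(h^{(m+1)/2})$. We then insert the expansion of $\sP_G$ from Proposition \ref{LUE}, which may be differentiated in $t$. This gives \eqref{main}.

The expansion of $\sP_G$ contains only integer powers of $h$, so $G_1$ comes from $\mathcal L_1$ alone. Since $1+\gamma-\lambda=2\sqrt\gamma+O(h)$, it has the stated form. At $a=0$ all the $n^{-k}\mathcal L_k$ vanish, and the values $G_j(t,0)$ are read off from Proposition \ref{LUE}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\lambda_-=(\sqrt\gamma-1)^2$. For Gaussian entries, $(\lambda_--\lambda_{\min}(X^*X))/(2h\lambda_-)$ converges in law to $F^{(\beta)}$ when $\nu\to\infty$ and $\nu/n\to0$; this is \cite[Theorem 1]{LVX}. For $\nu\ge1$ the joint density of the ordered eigenvalues is log-concave. By Pr\'ekopa's theorem, so is the density of $\lambda_{\min}$. Weak convergence of log-concave densities to a continuous density is locally uniform, so
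\[
\vartheta\sP_G=-\frac{(F^{(\beta)})'(t)+o(1)}{2hn}.
\]
Thus $n^{-1}\mathcal L_1\sP_G$ gives the asserted main term.

Next apply \eqref{LK} to $\vartheta\sP_G$ in the variable $n\log\lambda$, with step $n^{-\delta/2}/\varrho$. This step corresponds to a change $o(1)$ in $t$. With Lemma \ref{apriori}, we get $\vartheta^l\sP_G=O\big((hn)^{-1}n^{-\delta(l-1)/2}\big)$. So the terms of \eqref{main2} with $k\ge2$ are $o(1/(hn))$, and for large $m$ so is the error.
\end{proof}

\appendix
\section{Resolvent estimates}

\begin{lemma}\label{reg}
The matrix $Y$ of Section \ref{sec3} is regular with overwhelming probability.
\end{lemma}

\begin{proof}
We use the following consequence of the rigidity theorem \cite[Theorem 2.10]{BEKYY}. A matrix with independent entries distributed as $\xi/\sqrt n$, and with both dimensions of order $n$, has norm at most $C$ overwhelmingly. If the ratio of its dimensions stays away from $1$, its least singular value is at least $c$ overwhelmingly.

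Let $I,J$ be the two halves of the rows, and $Y_J$ the corresponding submatrix. Then
\[
c\|u_J\|\le\|Y_J^*u_J\|\le\|Y^*u\|+C\|u_I\| .
\]
This gives (R1) for $Y$, and also for $Y'$, since $\|Y'-Y\|=o(1)$.

Next let $R=(H-z)^{-1}$, where $E/2\le|z|\le C$ and $\Im z\ge n^{-1+\eps'}$ for an arbitrary $\eps'>0$. Put
\[
m_1=\frac1n\sum_jR_{jj},\qquad m_2=\frac1n\sum_\mu R_{\mu\mu},\qquad\Omega=\max_p|R_{pp}| .
\]
Then $m_1-m_2=-(\nu+K)/(nz)=O(1)$. Removing one index changes a partial trace of $R$ by $O(1/\Im z)$. Schur's formula, \eqref{LD} and the identity $\|R\|_{\rm HS}^2=\Im\Tr R/\Im z$ therefore give
\[
R_{\mu\mu}^{-1}+z+m_1\prec\sqrt{\frac{1+\Omega}{n\Im z}},\qquad R_{jj}^{-1}+z+m_2\prec\sqrt{\frac{1+\Omega}{n\Im z}} .
\]
By Lipschitz continuity these hold for all $z$ simultaneously.

Suppose $\Omega\le\log n$. Multiplying by the diagonal entries and summing, we get
\[
m_2(z+m_1)=-1+o(1),\qquad m_1(z+m_2)=-1+o(1).
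\]
As $z$ and $m_1-m_2$ are bounded, $m_1$ and $m_2$ are bounded. Hence $|z+m_1|\asymp|z+m_2|\asymp1$, and so $|R_{pp}|\asymp1$ for all $p$. Since $\Omega\le1$ when $\Im z\ge1$, continuity along vertical lines shows that $|R_{pp}|\asymp1$ in the whole region.

The function $s\mapsto s\Im R_{pp}(\Re z+\ii s)$ is increasing, so $\Im R_{pp}\prec1$ down to $\Im z=1/n$. Also,
\[
(|H-z|^{-1})_{pp}\le C+C\sum_{0\le k\le\log_2n}\Im R_{pp}(\Re z+2^k\ii\Im z)\prec1 .
\]
For large $|z|$ this bound is trivial. By the Cauchy--Schwarz inequality, all entries of $R$ are $\prec1$. The difference $H'-H$ consists of boundedly many entries of size $O(n^{-1/4})$ and a matrix of norm $O(n^{-3})$. So the resolvent identity gives the same entry bounds for every $H'$, and the last display then gives (R2).

Finally, for $z=\ii s$ with $n^{\eps/2}\varrho\le s\le1$,
\[
\sum_k\frac s{s_k^2+s^2}=\sum_\mu|R_{\mu\mu}|\asymp n .
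\]
The $s_k$ larger than $As$ contribute at most $2\sum_ks/(s_k^2+A^2s^2)\le Cn/A$, provided $As\le1$. For a large constant $A$, at least $cns$ of the $s_k$ are therefore at most $As$. Since $Y'-Y$ has bounded rank, (R3) follows.
\end{proof}

\section{Asymptotic expansion for the Laguerre unitary ensemble}\label{appB}

\begin{proposition}\label{LUE}
Let $\beta=2$ and $\lambda=(\sqrt\gamma-1)^2(1-ht)^2$. As $\nu\to\infty$, uniformly for $0<a\le\frac12$ and $t$ in compact sets,
\[
\sP_G(\lambda)=F(t)+\sum_{j=1}^mF_j(t,a)h^j+O(h^{m+1}),
\]
and the expansion may be differentiated in $t$ any number of times. Each $F_j(t,a)$ is a polynomial in $a$ and $(1-a)^{-1}$ with entire coefficients in $t$, and $F_j(t,0)=F_j(t)$.
\end{proposition}

\begin{proof}
Put $b=n\lambda/a=Na(1-ht)^2$. By \cite{TW}, $\sP_G(\lambda)$ equals $e^{-nab}$ times the $\nu\times\nu$ Toeplitz determinant with symbol $(1+az)^ne^{b/z}$. The Borodin--Okounkov formula \cite{BO} turns this into $\det(I-\mathcal K)$ on $\ell^2(\{\nu,\nu+1,\dots\})$, where
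\[
\mathcal K(i,j)=\sum_{k\ge1}\Phi_{i+k}\,(\Phi^{-1})_{-j-k},\qquad\Phi(z)=(1-az)^{-n}e^{-b/z},
\]
and subscripts denote Laurent coefficients on the unit circle. We write these coefficients as contour integrals, sum the geometric series, and apply the Cauchy--Binet formula. With $e^{f(z)}=\Phi(z)z^{-\nu}$, this gives
\begin{equation}\label{ser}
\sP_G(\lambda)=\sum_{l\ge0}\frac{(-1)^l}{l!^2}\int_{\Gamma_+^l}\int_{\Gamma_-^l}\det\Big[\frac1{z_i-w_j}\Big]^2\prod_{i=1}^le^{f(z_i)-f(w_i)}\frac{\mathrm dw_i\ud z_i}{(2\pi\ii)^2}.
\end{equation}
Let $\epsilon=\sqrt{2h(1-a)}$. We take for $\Gamma_-$ the circle $|w|=1-\epsilon$, and we open $\Gamma_+$ into the line $\Re z=1+\epsilon$.

We have $Na=(1-a)\epsilon^{-3}$ and $f=Na\,f_0+(Na-b)/z$, where
\[
f_0(z)=-\frac{(1-a)^2}a\log(1-az)-\frac1z-(2-a)\log z,\qquad f_0'(z)=\frac{(z-1)^2}{z^2(1-az)} .
\]
In the variable $z=1+\epsilon\zeta$, the exponent $f(z)-f(1)$ becomes
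\[
\psi(\zeta,\epsilon)=\frac{1-a}{\epsilon^3}\big(f_0(1+\epsilon\zeta)-f_0(1)\big)-t\Big(1-\frac{\epsilon^2t}{4(1-a)}\Big)\frac\zeta{1+\epsilon\zeta}.
\]
Thus $\psi(\zeta,0)=\zeta^3/3-t\zeta$ and $\psi(-\zeta,-\epsilon)=-\psi(\zeta,\epsilon)$.

For $a\le\frac12$, $u\ge0$ and $|\theta|\le\pi$, direct computation gives
\[
\pa_u\Re f_0(1+\ii\sqrt u)\le-\frac u{(1+u)^2},\qquad\Re f_0(e^{\ii\theta})\ge f_0(1),\qquad\Re\big(e^{\ii\theta}f_0'(e^{\ii\theta})\big)\le-c\theta^2 .
\]
We move from these curves to $\Gamma_\pm$ by integrating $f_0'$ over a distance $\epsilon$. Uniformly for bounded complex $t$ and with a small fixed $c_2>0$, this yields
\begin{align*}
-\Re\psi&\le C-c|\zeta|^2&&\text{on }\Gamma_-,\\
\Re\psi&\le C-c|\zeta|^2&&\text{on }\Gamma_+\text{ where }|\Im z|\le c_2,\\
\Re\psi&\le-c\epsilon^{-3}\log(2+|z|)&&\text{on the rest of }\Gamma_+ .
\end{align*}

In the variable $\zeta$ the two contours are at distance $2$. By Hadamard's inequality, \eqref{ser} is therefore an entire function of the two complex measures $e^{\pm\psi}\ud\zeta$, with respect to total variation. Up to an error smaller than every power of $\epsilon$, we may restrict to $|\zeta|\le\log(1/\epsilon)$ and straighten the remaining arc of $\Gamma_-$ to $\Re\zeta=-1$. Expanding $e^{\pm\psi}$ in $\epsilon$ and extending the contours to the full lines $\Re\zeta=\pm1$, we obtain a complete expansion in powers of $\epsilon$. Its coefficients depend on $a$ and $t$ as stated, and Cauchy's estimates allow differentiation in $t$.

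The leading term is \eqref{ser} with exponent $\zeta^3/3-t\zeta$. The same summation, applied to the Airy kernel $\int_0^\infty\operatorname{Ai}(x+s)\operatorname{Ai}(y+s)\ud s$, identifies it with $F(t)$. The substitution $(\zeta,\epsilon)\mapsto(-\zeta,-\epsilon)$ exchanges the two measures and preserves the series, so only even powers of $\epsilon$ occur. Finally, letting $n\to\infty$ at fixed $\nu$ and comparing with \eqref{YZ} gives $F_j(t,0)=F_j(t)$.
\end{proof}

\end{document}
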